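\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{ttt}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{ON LEVEL SETS OF THE HEAD PRESSURE AND THE DECAY OF LERAY'S SOLUTIONS WITH AXIAL SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady axially symmetric Navier--Stokes flows in three-dimensional exterior domains, with the fluid at rest at infinity. For data of arbitrary size, with or without swirl, we prove that Leray's solutions decay faster, by a power of the distance, than the finiteness of the Dirichlet integral requires. Their quadratic mean over the ball of radius $R$ is $O(R^{-\alpha})$ for every $\alpha<7/13$, and they belong to $\LL^q$ for every $q>76/13$; the Dirichlet integral alone gives $\alpha=1/2$ and $q=6$. The proof rests on a quantitative Luzin--type estimate for the images of stream surfaces under the total head pressure.

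\medskip
\noindent
{\bf Key words:} {\it steady Navier--Stokes equations, exterior domain, decay at infinity, Bernoulli law, Luzin $N$--property, level sets.}
\end{abstract}

\section*{Introduction}

Let $\Omega\subset\R^3$ be an exterior domain. Leray \cite{Le} showed that the problem
\begin{equation}\label{NS}
\begin{aligned}
-\Delta u+(u\cdot\nabla)u+\nabla p&=f,\qquad \dv u=0\quad\mbox{in }\Omega,\\
u|_{\partial\Omega}&=a,\qquad u(x)\to u_\infty\quad\mbox{as }|x|\to\infty,
\end{aligned}
\end{equation}
has a solution with $\nabla u\in\LL^2(\Omega)$ (a {\it $D$-solution}) for data of any size, provided that $a$ has zero flux through each component of $\partial\Omega$. By a theorem of Finn \cite{Fi}, the limit at infinity is uniform. When $u_\infty\ne0$, the exact rate of convergence is known from the work of Babenko \cite{Ba} (see also \cite[Chapter~X]{Ga}).

Much less is understood when $u_\infty=0$. For small data there is a solution of order $|x|^{-1}$, and Korolev and \v{S}ver\'ak \cite{KS} identified its leading term as a Landau solution. For large data the rate of decay is a long-standing open problem \cite[Chapter~X]{Ga}. The inequalities of Sobolev and Hardy give
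\begin{equation}\label{energyrate}
u\in\LL^6(\Omega),\qquad \int_\Omega\frac{|u|^2}{(1+|x|)^{2}}\,\dd x<\infty ,
\end{equation}
which corresponds to the rate $|x|^{-1/2}$ and makes no use of the equations.

For axially symmetric flows there are also pointwise bounds in terms of the distance $r$ from the axis. The results of Choe and Jin \cite{CJ} and Weng \cite{We} give $|u|\le C(r^{-1}\log r)^{1/2}$ for large $r$, together with estimates of the vorticity; see \cite{CPZ,WY} for further developments. Here the exponent is again $1/2$. As far as we know, it has not been improved for general large axially symmetric data.

Our tool comes from another line of research. Bourgain, Korobkov and Kristensen \cite{BKK} established the Luzin $N$ and Morse--Sard properties for functions of two variables whose second derivatives are measures. Applied to the stream function, their theorems yield the Bernoulli law for Sobolev solutions of the Euler equations \cite{Ko}: the total head pressure $\Phi=p+\frac12|u|^2$ is constant on connected level sets of the stream function, up to a set of zero length. Korobkov, Pileckas and Russo \cite{KPR1,KPR3} used this law, and a comparison between the level sets of the two functions, to solve Leray's flux problem for plane and axially symmetric flows. These are arguments by compactness and contradiction, and they give no rates.

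In this paper we make such a comparison quantitative for a single viscous flow near infinity. We show that the image under $\Phi$ of a suitable stream surface omits most of the interval $(t,2t)$ when $t$ is small (Theorem~\ref{ThL}). This confines an outer level surface of $\Phi$ to a thin layer, and it follows that the set $\{\Phi>t\}$ is smaller, by a power of $t$, than the energy estimates predict (Theorem~\ref{ThV}). A weighted momentum identity then transfers the gain to the velocity.

The main result is Theorem~\ref{ThD} together with Corollary~\ref{CorD}. It applies, in particular, to all axially symmetric Leray solutions with $u_\infty=0$ and a compactly supported force, whatever the size of the data and of the swirl (Theorem~\ref{ThLer}). For these solutions (\ref{energyrate}) improves to
\begin{equation}\label{newrate}
u\in\LL^q(\Omega)\ \mbox{ for all }q>\frac{76}{13},\qquad
\int_\Omega\frac{|u|^2+|p|}{(1+|x|)^{2-k}}\,\dd x<\infty\ \mbox{ for all }k<\frac1{13}.
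\end{equation}
The gain is due to the equations and not to the symmetry alone. Indeed, let $w\ne0$ be a smooth axially symmetric solenoidal field without swirl, supported in $\{1<|x|<2\}$. Then $\sum_{j\ge1}j^{-1}2^{-j/2}w(2^{-j}x)$ has a finite Dirichlet integral, but it violates (\ref{newrate}) for every $q<6$ and every $k>0$.

Our result does not settle the decay problem. The expected rate is $|x|^{-1}$, our bounds for the velocity are integral rather than pointwise, and they do not reach the known criteria for the energy equality. We do not claim that the exponents in (\ref{newrate}) are optimal.

\section{Preliminaries}

We use cylindrical coordinates $(r,\theta,z)$ and write $B_R=\{|x|<R\}$ and $E=\{|x|>1\}$. The symbols $\Le^n$ and $\Ha^1$ denote Lebesgue measure and one-dimensional Hausdorff measure, and $s_\pm=\max(\pm s,0)$.

In Sections 1--4, $(u,p)$ is a fixed smooth solution of
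\begin{equation}\label{NS0}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad\dv u=0\qquad\mbox{in }\{|x|>1/2\}.
\end{equation}
It is {\it axially symmetric}, that is, $p$ and the components of $u=u_re_r+u_\theta e_\theta+u_ze_z$ do not depend on $\theta$. We assume that
\begin{equation}\label{hyp}
\nabla u\in\LL^2(E),\qquad u\in\LL^6(E),\qquad |u_\theta|\le Cr^{-3/4}\ \mbox{ in }E.
\end{equation}
Constants $C,c>0$ may depend on the solution and on the exponents under consideration.

We use the following standard facts (see \cite[\S II.6 and Theorem~X.5.1]{Ga}). The pressure can be normalized so that $u$, $p$ and their derivatives tend to zero uniformly at infinity; in particular, they are bounded in $E$. Further, $u/|x|\in\LL^2(E)$. Axial symmetry gives $|u_\theta|/r\le|\nabla u|$. Since $u$ is bounded, the last condition in (\ref{hyp}) holds whenever $ru_\theta$ is bounded.

Put
$$
b=u_re_r+u_ze_z,\qquad \omega=\partial_zu_r-\partial_ru_z,\qquad \Phi=p+\tfrac12|u|^2 .
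$$
We regard axially symmetric functions on $E$ also as functions on the set $D=\{(r,z):r\ge0,\ r^2+z^2\ge1\}$, with $\dd x=2\pi r\,\dd r\,\dd z$. As $D$ is simply connected, there is a stream function $\psi\colon D\to\R$ with
$$
\partial_r\psi=ru_z,\qquad\partial_z\psi=-ru_r .
$$
It is constant on each of the two rays of the axis contained in $D$, and $|\nabla\psi|=r|b|$. Therefore
\begin{equation}\label{psi0}
\psi_0:=\sup_{D\cap\{r\le4\}}|\psi|<\infty .
\end{equation}

The estimates in the next lemma are of a familiar kind (for (ii) and (iii), compare \cite{CJ,We}).

\begin{lem}\label{Lpre}
{\sl The following assertions hold.

(i) $\displaystyle\int_{R<|x|<2R}(|u|^2+|p|)\,\dd x=o(R^2)$ as $R\to\infty$.

(ii) $|u|\le C(r^{-1}\log r)^{1/2}$ for $r\ge2$.

(iii) $\displaystyle\int_{r>\rho}|\nabla\omega|^2\,\dd x\le C\rho^{-3/2}(\log\rho)^{1/2}$ for $\rho\ge4$.

(iv) $\displaystyle\int_{\rho<r<2\rho,\ |z|<L}|u|^2\,\dd x\le C\rho^2\log L$ for $4\le\rho\le L$.}
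\end{lem}

\begin{proof}
(i) The statement about $u$ follows from H\"older's inequality. Let $p_R$ be the mean value of $p$ over $A_R=\{R<|x|<4R\}$. Since $\nabla p=\dv(\nabla u-u\otimes u)$, the usual pressure estimate on an annulus \cite[Chapter~III]{Ga}, which is invariant under dilations, gives
$$
\|p-p_R\|_{\LL^2(A_R)}\le C\|\nabla u-u\otimes u\|_{\LL^2(A_R)}\le C+CR^{1/2}\|u\|^2_{\LL^6(A_R)}=o(R^{1/2}).
$$
So the mean value of $|p-p_R|$ over $A_R$ is $o(R^{-1})$, and hence $p_R-p_{2R}=o(R^{-1})$. We sum over the radii $2^jR$ and use that $p\to0$ at infinity. This yields $p_R=o(R^{-1})$.

(ii) Let $U=(u_r,u_\theta,u_z)$, and fix $(r_0,z_0)$ with $r_0\ge4$. Over the disc in $D$ with this centre and radius $r_0/2$, the integral of $|\nabla U|^2+|U|^6$ with respect to $\dd r\,\dd z$ is at most $C/r_0$. Denote by $m(s)$ the mean of $U$ over the concentric circle of radius $s$. Then $|m(s_0)|\le Cr_0^{-1/2}$ for some $s_0\in(r_0/4,r_0/2)$. By the Cauchy--Schwarz inequality,
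$$
|m(s_0)-m(1/r_0)|\le C(r_0^{-1}\log r_0)^{1/2}.
$$
Finally, $|m(1/r_0)-U(r_0,z_0)|\le C/r_0$, because $\nabla u$ is bounded. For $2\le r\le 4$ the assertion is trivial.

(iii) The vorticity equation reads
$$
b\cdot\nabla\omega-\frac{u_r}r\,\omega-\frac1r\,\partial_z(u_\theta^2)=\Delta\omega-\frac\omega{r^2}.
$$
Multiply it by $\eta^2\omega$, where $0\le\eta\le1$ has compact support in $\{r>\rho/2\}$ and $|\nabla\eta|\le C/\rho$. Integration by parts gives
$$
\int\eta^2|\nabla\omega|^2\,\dd x\le C\Bigl(\rho^{-2}+\rho^{-1}\sup_{r>\rho/2}|u|\Bigr)\int_E|\nabla u|^2\,\dd x .
$$
We may take $\eta=1$ on any bounded part of $\{r>\rho\}$, so (iii) follows from (ii).

(iv) For $\rho<r<2\rho$ and $2L<r'<4L$ we have
$$
|U(r,z)|^2\le2|U(r',z)|^2+C\log L\int_\rho^{4L}|\partial_rU(s,z)|^2\,s\,\dd s .
$$
Average over $r'$ and integrate with respect to $r\,\dd r\,\dd z$. It remains to note that the integral of $|u|^2$ over $E\cap B_{5L}$ is at most $CL^2$.
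\end{proof}

The head pressure satisfies
\begin{equation}\label{head}
\Delta\Phi-u\cdot\nabla\Phi=|\curl u|^2\ge0 .
\end{equation}
Thus it obeys the one-sided maximum principle, which was used in the study of exterior flows by Gilbarg and Weinberger \cite{GW}.

\begin{lem}\label{Lext}
{\sl For $|x|\ge4$ we have $\Phi(x)\le C|x|^{-1}\log|x|$. Consequently there is $C_0$ such that, for all small $t>0$,
\begin{equation}\label{Lt}
\{x\in E:\Phi(x)>t\}\subset B_{L},\qquad L=L(t):=C_0\,t^{-1}\log(1/t).
\end{equation}}
\end{lem}

\begin{proof}
Let $|x_*|=R\ge4$ and $\Phi(x_*)=3t>0$. Put $T(s)=\min((s-t)_+,t)$ and $G(s)=\int_0^sT$, so that $0\le G(s)\le ts_+$. The function $v=T(\Phi)$ has bounded support. Multiplying (\ref{head}) by $v$ and integrating over $E$, we get
$$
\int_E|\nabla v|^2\,\dd x\le\int_{\partial E}\bigl(v|\nabla\Phi|+G(\Phi)|u|\bigr)\,\dd S\le Ct .
$$
Hardy's inequality then gives $\int_Ev^2|x|^{-2}\,\dd x\le Ct$.

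By the maximum principle, each sphere $\partial B_\varrho$ with $R/2<\varrho<R$ contains a point where $\Phi\ge3t$. Since $\Phi$ and $\nabla\Phi$ are bounded, $v=t$ on a spherical cap of radius $ct\le1/2$ around this point. We compare the means of $v$ over circles on the sphere centred at this point, as in the proof of Lemma~\ref{Lpre}(ii), and obtain
$$
t^2\le C\log\frac{R}{ct}\int_{\partial B_\varrho}\bigl(|\nabla v|^2+\varrho^{-2}v^2\bigr)\,\dd S .
$$
Integration in $\varrho$ yields $Rt\le C\log(R/(ct))$. If $Rt\ge1$, the right-hand side is at most $C\log R$. So $Rt\le C\log R$ in all cases.
\end{proof}

Lemma~\ref{Lext} allows the set $\{\Phi>t\}$ to have volume of order $t^{-3}$, which again corresponds to the rate $|x|^{-1/2}$ for the velocity. We improve this bound in the next two sections.

\section{On images of stream surfaces under the head pressure}

Fix $\ve\in(0,1)$, and for small $t>0$ put
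\begin{equation}\label{par}
\Psi=t^{-17/14-\ve},\qquad Y=\Psi^{1/2}t^{-1/4}=t^{-6/7-\ve/2}.
\end{equation}
We take $t$ so small that $\Psi>\max(\psi_0,L)$, where $L=L(t)\ge10$ is defined in (\ref{Lt}). In this section and the next, $X\lesssim X'$ means that $X\le C(\log(1/t))^CX'$ for all small $t$.

Our aim here is the following estimate of Luzin type.

\begin{ttt}\label{ThL}
{\sl For every sufficiently small $t>0$ there is $\kappa\in(\Psi,2\Psi)$ such that
$$
\Le^1\bigl((t,2t)\cap\Phi(\{|\psi|=\kappa\})\bigr)\le t/4 .
$$}
\end{ttt}

The proof needs two lemmas. The first says that a layer in which $\psi$ is small carries little kinetic energy.

\begin{lem}\label{Llayer}
{\sl If $R\ge10$ and $M\ge R^{1/2}$, then
$$
\int_{E\cap B_R\cap\{|\psi|<M\}}|b|^2\,\dd x\le CM(R\log R)^{1/2}.
$$}
\end{lem}

\begin{proof}
In the variables $(r,z)$, the field $r^{-1}\nabla\psi=(u_z,-u_r)$ is smooth on $D$ and has divergence $-\omega$. Put $h=\max(-M,\min(\psi,M))$. Take a radial cut-off function $\chi$ that equals $1$ in $B_R$, is supported in $B_{2R}$, and satisfies $|\nabla\chi|\le C/|x|$. The divergence theorem gives
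\begin{align*}
\int_{\{|\psi|<M\}}\chi|b|^2\,r\,\dd r\,\dd z&=\int_D\chi\,\nabla h\cdot\frac{\nabla\psi}r\,\dd r\,\dd z\\
&\le\int_{\partial D}\chi|h||b|\,\dd\Ha^1+C\int_{D\cap B_{2R}}|h|\Bigl(|\omega|+\frac{|u|}{|x|}\Bigr)\,\dd r\,\dd z .
\end{align*}
By (\ref{psi0}), $|h|\le\psi_0$ for $r\le4$. So the boundary integral and the part of the last integral over $\{r\le4\}$ are at most $CR\le CMR^{1/2}$. By the Cauchy--Schwarz inequality, the remaining part is at most
$$
CM\Bigl(\int_E\Bigl(\omega^2+\frac{|u|^2}{|x|^2}\Bigr)\dd x\Bigr)^{1/2}\Bigl(\int_{-2R}^{2R}\int_4^{2R}\frac{\dd r\,\dd z}r\Bigr)^{1/2}\le CM(R\log R)^{1/2}.
$$
\end{proof}

Define
$$
N=\{x\in E:\ t<\Phi<2t,\ |\psi|<2\Psi,\ r>4\}\subset B_L .
$$

\begin{lem}\label{LN}
{\sl The estimates
\begin{equation}\label{Nest}
\int_N|b\cdot\nabla\Phi|\,\dd x\lesssim Y^{1/4},\qquad\int_N|\nabla\Phi|\,\dd x\lesssim Y
\end{equation}
hold.}
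\end{lem}

\begin{proof}
The momentum equation can be written as $\nabla\Phi=u\times\curl u+\Delta u$. Its meridional components are
\begin{align*}
\partial_r\Phi&=-u_z\omega+u_\theta\Bigl(\partial_ru_\theta+\frac{u_\theta}r\Bigr)+\partial_z\omega,\\
\partial_z\Phi&=u_r\omega+u_\theta\,\partial_zu_\theta-\partial_r\omega-\frac\omega r .
\end{align*}
In view of (\ref{hyp}), for $r>4$ this gives
\begin{equation}\label{bern}
\nabla\Phi=-\frac\omega r\,\nabla\psi+e,\qquad |e|\le C\bigl(|\nabla\omega|+r^{-3/4}|\nabla u|\bigr).
\end{equation}
Split $N$ into the sets $N_\rho=N\cap\{\rho<r\le2\rho\}$, where $\rho=4,8,16,\dots$ and $\rho\le L$. By Lemma~\ref{Lpre}(iii),(iv), and by Lemma~\ref{Llayer} with $R=L$ and $M=2\Psi$,
$$
\|e\|_{\LL^2(N_\rho)}\lesssim\rho^{-3/4},\qquad \|b\|_{\LL^2(N_\rho)}\lesssim\rho,\qquad\|b\|_{\LL^2(N)}\lesssim Y .
$$
Since $b\cdot\nabla\psi=0$, we have $b\cdot\nabla\Phi=b\cdot e$. Hence
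$$
\int_N|b\cdot\nabla\Phi|\,\dd x\lesssim\sum_\rho\min(\rho,Y)\,\rho^{-3/4}\le CY^{1/4}.
$$
Next, $|\nabla\Phi|\le|\omega||b|+|e|$ and $\Le^3(N_\rho)\le C\rho^2L$. Therefore
$$
\int_N|\nabla\Phi|\,\dd x\lesssim Y\|\omega\|_{\LL^2(E)}+\sum_\rho\rho L^{1/2}\rho^{-3/4}\lesssim Y+L^{3/4}.
$$
As $L^{3/4}\lesssim t^{-3/4}\le Y$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThL}]
Since $\Psi>\psi_0$, the set $\{|\psi|\ge\Psi\}$ lies in $\{r>4\}$. By Sard's theorem, for almost all $\kappa\in(\Psi,2\Psi)$ the set
$$
\gamma_\kappa=\{(r,z)\in D:\ |\psi|=\kappa,\ t<\Phi<2t\}
$$
is an at most countable union of smooth curves. Their unit tangent is $\tau=b/|b|$, and
$$
\Le^1(\Phi(\gamma_\kappa))\le V(\kappa):=\int_{\gamma_\kappa}|\tau\cdot\nabla\Phi|\,\dd\Ha^1 .
$$
We apply the coarea formula \cite{EG}, recall that $|\nabla\psi|=r|b|$, and use (\ref{Nest}):
$$
\int_\Psi^{2\Psi}V(\kappa)\,\dd\kappa\le\frac1{2\pi}\int_N|b\cdot\nabla\Phi|\,\dd x\lesssim Y^{1/4}.
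$$
So for some $\kappa$ as above,
$$
V(\kappa)\lesssim Y^{1/4}\Psi^{-1}=t^{1+7\ve/8}.
$$
For small $t$ this gives $V(\kappa)\le t/4$.
\end{proof}

\section{On level sets of the head pressure}

This section is devoted to the following theorem.

\begin{ttt}\label{ThV}
{\sl For every $\ve>0$ and all small $t>0$,
$$
\Le^3(\{x\in E:\Phi(x)>t\})\le Ct^{-39/14-\ve}.
$$
Moreover, this set is contained in the cylinder $\{r\le Ct^{-13/14-\ve}\}$.}
\end{ttt}

Since $\Phi$ is bounded, we obtain at once:

\begin{cor}\label{CorV}
{\sl $\Phi_+\in\LL^q(E)$ for every $q>39/14$.}
\end{cor}

We need one classical fact from plane topology.

\begin{lem}[see, for example, \cite{Ne}]\label{Ltop}
{\sl If $K\subset\R^2$ is compact and connected, then the boundary of each connected component of $\R^2\setminus K$ is connected.}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{ThV}]
We may assume that $\ve<1$. We keep the notation of Section~2 and take $\kappa$ from Theorem~\ref{ThL}. For $s\in(t,2t)$ put
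$$
A(s)=\int_{\{(r,z)\in D\,:\ \Phi=s,\ |\psi|<2\Psi,\ r>4\}}r\,\dd\Ha^1 .
$$
The coarea formula and (\ref{Nest}) give $\int_t^{2t}A(s)\,\dd s\lesssim Y$. The function $A$ is at most twice its mean value on a set of measure at least $t/2$. By Theorem~\ref{ThL} we can therefore fix $s\in(t,2t)$ such that
\begin{equation}\label{goods}
s\notin\Phi(\{|\psi|=\kappa\}),\qquad A:=A(s)\lesssim Y/t=t^{-13/7-\ve/2}.
\end{equation}

Extend $\Phi$ and $\psi$ as even functions of $r$ to $\{(r,z)\in\R^2:r^2+z^2\ge1\}$. Let $K$ be the union of the closed unit disc and the closure of $\{\Phi>s\}$. It is compact by (\ref{Lt}). By the maximum principle, the closure of every connected component of $\{\Phi>s\}$ meets the unit circle, so $K$ is connected. Let $\sigma$ be the boundary of the unbounded component of $\R^2\setminus K$. By Lemma~\ref{Ltop}, $\sigma$ is connected. Each point of $\sigma$ lies on the unit circle or on the level set $\{\Phi=s\}$.

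\medskip
\noindent{\bf Claim.} $|\psi|<\kappa$ on $\sigma$.

\medskip
\noindent
At a point of $\sigma$ with $|\psi|=\kappa$ we would have $|r|>4$, and hence $\Phi=s$. This is excluded by (\ref{goods}). On the other hand, the highest point of $K$ on the axis belongs to $\sigma$, and there $|\psi|\le\psi_0<\kappa$. The claim follows from the connectedness of $\sigma$.

\medskip
Put $\ell(\lambda)=\Ha^1(\sigma\cap\{r>\lambda\})$. By the claim,
\begin{equation}\label{area}
4\ell(4)+\int_4^\infty\ell(\lambda)\,\dd\lambda=\int_{\sigma\cap\{r>4\}}r\,\dd\Ha^1\le A .
\end{equation}
For $z$ in the projection of $K$ to the axis, let $\varrho(z)=\max\{r:(r,z)\in K\}$, and let $\varrho_*=\max_z\varrho(z)$. Each point $(\varrho(z),z)$ belongs to $\sigma$. Also, $\sigma$ is connected and meets the axis. Projecting onto the two coordinate axes, we find that for $\lambda\ge4$
$$
\ell(\lambda)\ge\Le^1(\{z:\varrho(z)>\lambda\}),\qquad \ell(\lambda)\ge\varrho_*-\lambda .
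$$
Together with (\ref{area}), these inequalities give
$$
\int_{\{\varrho>4\}}\varrho(z)\,\dd z\le A,\qquad\varrho_*\le4+(2A)^{1/2}\lesssim t^{-13/14-\ve/4}.
$$
Consequently
$$
\Le^3(\{x\in E:\Phi>2t\})\le\pi\int\varrho(z)^2\,\dd z\le32\pi L+\pi\varrho_*A\lesssim t^{-39/14-3\ve/4}.
$$
Both assertions follow after we absorb the logarithms and replace $2t$ by $t$.
\end{proof}

\section{Decay theorem}

We can now state the main result.

\begin{ttt}\label{ThD}
{\sl Let $(u,p)$ be an axially symmetric solution of (\ref{NS0}) that satisfies (\ref{hyp}), with $p\to0$ at infinity. Then for every $k\in(0,1/13)$ there is a constant $C$ such that
\begin{equation}\label{main}
\int_E\frac{|u|^2+|p|}{r\,(1+|x-x_0|)^{1-k}}\,\dd x\le C
\end{equation}
for all points $x_0$ of the axis of symmetry.}
\end{ttt}

\begin{cor}\label{CorD}
{\sl Under the same assumptions,
$$
\Bigl(\frac1{R^3}\int_{E\cap B_R}|u|^2\,\dd x\Bigr)^{1/2}=O(R^{-\alpha})\quad\mbox{as }R\to\infty,\quad\mbox{for every }\alpha<\frac7{13},
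$$
and $u\in\LL^q(E)$ for every $q>76/13$.}
\end{cor}

Fix $k\in(0,1/13)$ and a point $x_0$ of the axis. Put
$$
d=1+|x-x_0|,\qquad w=d^{k-1}r^{-1},
$$
and note that $r\le d$. The constants below do not depend on $x_0$.

The next lemma shows that the positive part of the head pressure and the swirl control everything else. It is a weighted version of the radial momentum identity used in \cite{KPR2} for flows without swirl in the whole space. Weighted estimates of the velocity in terms of the head pressure go back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}.

\begin{lem}\label{Lvir}
{\sl The inequality
$$
\frac k2\int_{|x|>2}\bigl(|b|^2+2\Phi_-\bigr)\,w\,\dd x\le C+\int_E\bigl(2\Phi_++u_\theta^2\bigr)\,w\,\dd x
$$
holds.}
\end{lem}

\begin{proof}
Let $g$ be an axially symmetric Lipschitz function with compact support in $E$. The field $\xi=ge_r$ belongs to $\WW^{1,1}$, and $\curl\xi=(\partial_zg)e_\theta$. Since the solution is smooth, we may test (\ref{NS0}) with $\xi$. Using $-\Delta u=\curl\curl u$, we get
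\begin{equation}\label{vir}
\int\Bigl[u_r\,b\cdot\nabla g+u_\theta^2\,\frac gr+p\Bigl(\frac gr+\partial_rg\Bigr)\Bigr]\dd x=\int\omega\,\partial_zg\,\dd x .
\end{equation}

For $H>1$ put $\varphi=\min(d^{k-1},H^kd^{-1})$. Then $0<\varphi\le d^{k-1}\le1$ and $|\nabla\varphi|\le d^{k-2}$. Moreover,
\begin{equation}\label{coer}
\frac\varphi r-|\nabla\varphi|\ge0\ \mbox{ a.e.},\qquad \frac\varphi r-|\nabla\varphi|\ge kw\ \mbox{ in }\{d<H\}.
\end{equation}
For large $R$, take a radial cut-off function $0\le\zeta\le1$ that is supported in $\{1<|x|<2R\}$ and equals $1$ for $2\le|x|\le R$, with $|\nabla\zeta|\le C/|x|$. Substitute $g=\zeta\varphi$ in (\ref{vir}).

The terms containing $\nabla\zeta$ are bounded by
$$
C+CH^kR^{-2}\int_{R<|x|<2R}\bigl(|u|^2+|p|+|\omega|\bigr)\,\dd x
$$
as soon as $R>2|x_0|$. By Lemma~\ref{Lpre}(i), and because $\omega\in\LL^2(E)$, the second summand tends to zero as $R\to\infty$. The remaining term on the right of (\ref{vir}) is at most
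$$
\|\omega\|_{\LL^2(E)}\|d^{k-2}\|_{\LL^2(\R^3)}\le C
$$
in absolute value.

In the remaining terms on the left we insert $p=\Phi-\frac12|b|^2-\frac12u_\theta^2$. They become
$$
\int\zeta\Bigl[\Phi\Bigl(\frac\varphi r+\partial_r\varphi\Bigr)+\frac{u_\theta^2}2\Bigl(\frac\varphi r-\partial_r\varphi\Bigr)-\frac Q2\Bigr]\dd x,
$$
where
$$
Q=|b|^2\,\frac\varphi r-(u_r^2-u_z^2)\,\partial_r\varphi-2u_ru_z\,\partial_z\varphi\ \ge\ |b|^2\Bigl(\frac\varphi r-|\nabla\varphi|\Bigr).
$$
By (\ref{coer}), the quantities $\varphi/r\pm\partial_r\varphi$ lie between $0$ and $2w$, and $Q\ge0$. In $\{d<H\}$ we also have $\varphi/r+\partial_r\varphi\ge kw$ and $Q\ge k|b|^2w$. Hence, as $R\to\infty$,
$$
\frac k2\int_{\{d<H\}}\zeta\bigl(|b|^2+2\Phi_-\bigr)w\,\dd x\le C+o(1)+\int_E\bigl(2\Phi_++u_\theta^2\bigr)w\,\dd x ,
$$
with $C$ independent of $H$. Let first $R\to\infty$ and then $H\to\infty$.
\end{proof}

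\begin{lem}\label{Lrhs}
{\sl $\displaystyle\int_E(\Phi_++u_\theta^2)\,w\,\dd x\le C$.}
\end{lem}

\begin{proof}
Since $k<1/13$, there is $q$ with $39/14<q<3/(1+k)$. Its conjugate exponent satisfies $q'<2$ and $(2-k)q'>3$. So $w\in\LL^{q'}(\R^3)$, and its norm does not depend on $x_0$. The bound for $\Phi_+w$ now follows from Corollary~\ref{CorV}.

Where $r\le d^{1-k}$ we have $u_\theta^2w\le u_\theta^2/r^2\le|\nabla u|^2$. Elsewhere we use $u_\theta^2w\le Cd^{k-1}r^{-5/2}$, which follows from (\ref{hyp}). For $j=0,1,\dots$, the integral of the last function over $\{2^j\le d<2^{j+1},\ r>d^{1-k}\}$ is at most
$$
C\,2^{j(k-1)}\,2^j\int_{2^{j(1-k)}}^\infty r^{-3/2}\,\dd r\le C\,2^{j(3k-1)/2}.
$$
These numbers are summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThD}]
We have $|u|^2=|b|^2+u_\theta^2$ and $|p|\le\Phi_++\Phi_-+\frac12|u|^2$. So the part of the integral (\ref{main}) over $\{|x|>2\}$ is bounded by Lemmas~\ref{Lvir} and~\ref{Lrhs}. On the rest of $E$ the functions $u$ and $p$ are bounded, and $w\le1/r$ is integrable.
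\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorD}]
Let $v$ be the product of $u$ and a smooth radial cut-off function that vanishes in $B_1$ and equals $1$ outside $B_2$. Then $v$ is bounded and $\nabla v\in\LL^2(\R^3)$. By (\ref{main}),
\begin{equation}\label{morrey}
\int_{B(x_0,R)}|v|^2\,\dd x\le CR^{2-k}
\end{equation}
for all $R\ge1$ and all $x_0$ on the axis. This gives the first assertion, with $\alpha=(1+k)/2$.

Fix $\beta\in(0,1/(2-k))$, and let $m(x,l)$ be the mean value of $|v|^2$ over the ball $B(x,l)$. We check that
\begin{equation}\label{besov}
m(x,l)\le Cl^{-2\beta}\qquad\mbox{for all }x\in\R^3,\ l>0 .
\end{equation}
For $l\le1$ this follows from the boundedness of $v$. Let $l>1$, and let $r$ be the distance from $x$ to the axis. If $r\le4l$, then (\ref{morrey}) gives $m(x,l)\le Cl^{-1-k}$, and $1+k\ge2/(2-k)$.

Suppose that $r>4l$. Rotations about the axis produce at least $cr/l$ disjoint copies of $B(x,l)$, all contained in a ball of radius $2r$ centred on the axis. So (\ref{morrey}) and Lemma~\ref{Lpre}(ii) give
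$$
m(x,l)\le C\min\bigl(r^{1-k}l^{-2},\ r^{-1}\log r\bigr).
$$
We use the first bound if $r\le l^{2/(2-k)}$ and the second one otherwise. This proves (\ref{besov}).

We finish with Hedberg's argument \cite{He}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By the Poincar\'e inequality and (\ref{besov}),
$$
|v(x)|\le Cl\,\mathcal M|\nabla v|(x)+Cl^{-\beta}\qquad\mbox{for all }l>0 .
$$
Optimizing in $l$, we find $|v|\le C(\mathcal M|\nabla v|)^{\beta/(1+\beta)}$. Since $\mathcal M$ is bounded on $\LL^2$, it follows that $v\in\LL^{2+2/\beta}(\R^3)$. The exponent $2+2/\beta$ can be taken arbitrarily close to $6-2/13=76/13$. As $u$ is bounded, the second assertion follows.
\end{proof}

\section{Application to Leray's solutions}

Let $\Omega\subset\R^3$ be a smooth axially symmetric exterior domain. Let $a$ and $f$ be smooth and axially symmetric, let $f$ have bounded support, and let $u_\infty=0$. By an {\it axially symmetric Leray solution} of (\ref{NS}) we mean a weak limit in $\WW^{1,2}_{\rm loc}(\overline\Omega)$ of axially symmetric solutions $u^j$ of the Navier--Stokes equations with force $f$ in $\Omega\cap B_{R_j}$, where $R_j\to\infty$ and
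$$
u^j|_{\partial\Omega}=a,\qquad u^j|_{\partial B_{R_j}}=0,\qquad \sup_j\int_{\Omega\cap B_{R_j}}|\nabla u^j|^2\,\dd x<\infty .
$$
If $a$ has zero flux through each component of $\partial\Omega$, then Leray's construction, carried out in the class of axially symmetric fields, produces such a solution (see \cite{Le} and \cite[Chapter~X]{Ga}).

\begin{ttt}\label{ThLer}
{\sl Every axially symmetric Leray solution, with the pressure normalized to vanish at infinity, satisfies (\ref{newrate}). Its quadratic mean over $\Omega\cap B_R$ is $O(R^{-\alpha})$ for every $\alpha<7/13$.}
\end{ttt}

\begin{cor}
{\sl Let $\Omega$, $a$ and $f$ be as above, of arbitrary size, and let $a$ have zero flux through each component of $\partial\Omega$. Then problem (\ref{NS}) with $u_\infty=0$ has a $D$-solution that satisfies (\ref{newrate}).}
\end{cor}

\begin{proof}[Proof of Theorem~\ref{ThLer}]
After rescaling we may assume that $\R^3\setminus\Omega$ and the support of $f$ lie in $B_{1/2}$. The first two conditions in (\ref{hyp}) follow from the bound on the Dirichlet integrals and from Sobolev's inequality.

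It remains to check the third condition. In $\{r>0,\ 1<|x|<R_j\}$ the function $\Gamma^j=ru^j_\theta$ satisfies
$$
\Delta\Gamma^j-\frac2r\,\partial_r\Gamma^j-u^j\cdot\nabla\Gamma^j=0 .
$$
It is continuous up to the boundary, and it vanishes on the axis and on $\partial B_{R_j}$. The maximum principle gives
$$
|\Gamma^j|\le\max_{\partial B_1}|u^j|\qquad\mbox{in }E\cap B_{R_j}.
$$
By interior regularity, the right-hand side is bounded independently of $j$. Hence $ru_\theta$ is bounded in $E$, and (\ref{hyp}) holds. The solution is smooth up to $\partial\Omega$, so the assertions follow from Theorem~\ref{ThD} with $x_0=0$ and from Corollary~\ref{CorD}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} K.~I.~Babenko, On stationary solutions of the problem of flow past a body of a viscous incompressible fluid, {\it Mat. Sb.} {\bf 91} (1973), 3--26.

\bibitem{BKK} J.~Bourgain, M.~V.~Korobkov and J.~Kristensen, On the Morse--Sard property and level sets of Sobolev and BV functions, {\it Rev. Mat. Iberoam.} {\bf 29} (2013), 1--23.

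\bibitem{CPZ} B.~Carrillo, X.~Pan and Q.~S.~Zhang, Decay and vanishing of some axially symmetric D-solutions of the Navier--Stokes equations, {\it J. Funct. Anal.} {\bf 279} (2020), 108504.

\bibitem{CJ} H.~J.~Choe and B.~J.~Jin, Asymptotic properties of axis-symmetric D-solutions of the Navier--Stokes equations, {\it J. Math. Fluid Mech.} {\bf 11} (2009), 208--232.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Fi} R.~Finn, On steady-state solutions of the Navier--Stokes partial differential equations, {\it Arch. Rational Mech. Anal.} {\bf 3} (1959), 381--396.

\bibitem{FR} J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka, Weighted estimates for stationary Navier--Stokes equations, {\it Acta Appl. Math.} {\bf 37} (1994), 53--66.

\bibitem{Ga} G.~P.~Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

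\bibitem{GW} D.~Gilbarg and H.~F.~Weinberger, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral, {\it Ann. Scuola Norm. Sup. Pisa} (4) {\bf 5} (1978), 381--404.

\bibitem{He} L.~I.~Hedberg, On certain convolution inequalities, {\it Proc. Amer. Math. Soc.} {\bf 36} (1972), 505--510.

\bibitem{Ko} M.~V.~Korobkov, Bernoulli law under minimal smoothness assumptions, {\it Dokl. Math.} {\bf 83} (2011), 107--110.

\bibitem{KPR1} M.~V.~Korobkov, K.~Pileckas and R.~Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, {\it Ann. of Math.} {\bf 181} (2015), 769--807.

\bibitem{KPR2} M.~V.~Korobkov, K.~Pileckas and R.~Russo, The Liouville theorem for the steady-state Navier--Stokes problem for axially symmetric 3D solutions in absence of swirl, {\it J. Math. Fluid Mech.} {\bf 17} (2015), 287--293.

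\bibitem{KPR3} M.~V.~Korobkov, K.~Pileckas and R.~Russo, The existence theorem for the steady Navier--Stokes problem in exterior axially symmetric 3D domains, {\it Math. Ann.} {\bf 370} (2018), 727--784.

\bibitem{KS} A.~Korolev and V.~\v{S}ver\'ak, On the large-distance asymptotics of steady state solutions of the Navier--Stokes equations in 3D exterior domains, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28} (2011), 303--313.

\bibitem{Le} J.~Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, {\it J. Math. Pures Appl.} {\bf 12} (1933), 1--82.

\bibitem{Ne} M.~H.~A.~Newman, {\it Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{WY} W.~Wang and G.~Yang, New decay estimates and Liouville type theorems for the 3D axisymmetric stationary Navier--Stokes equations, arXiv:2608.06040.

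\bibitem{We} S.~Weng, Decay properties of axially symmetric D-solutions to the steady Navier--Stokes equations, {\it J. Math. Fluid Mech.} {\bf 20} (2018), 7--25.

\end{thebibliography}

\end{document}
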